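# Nonlinear analysis of sign-switching dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a homogeneous universe, an abrupt change in the sign of the cosmological constant is a sudden singularity. Bouhmadi-López and Ibarra-Uriondo showed that two particular smooth profiles replace it by a $w$-singularity. We treat every bounded profile in the fully nonlinear Einstein–Euler equations, without symmetry. We first show that an abrupt switch can occur only on a surface of constant mean curvature. For dark energy that is uniform on such surfaces, the equations can be written with no derivative of its density. We prove that they have a unique solution whose lifespan is independent of the steepness of the transition. The solution is controlled by the background age–redshift relation, at an optimal rate. In particular, any switch of width $\delta$ is reproduced afterwards by an abrupt one up to $O(\delta^2)$. The Weyl tensor remains bounded for every profile, while the full curvature is bounded if and only if the profile is Lipschitz. Continuity alone therefore does not remove the sudden singularity, and smooth profiles leave no spacetime singularity at all.

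## I. Introduction

The expansion of the Universe is accelerating [1], and a positive cosmological constant remains the most economical description of this fact. The tension between early- and late-time determinations of $H_0$ has nevertheless renewed interest in dynamical dark energy (DE). In the $\Lambda_{\rm s}$CDM model [2], the cosmological constant is negative in the past and becomes positive at a redshift close to 2. This model and its smooth variants continue to be tested, with conclusions that depend on the data used [3–5].

The switch raises a question of principle. Paraskevas *et al.* [6] showed that it is a type II, or sudden, singularity [7], and studied its effect on test orbits. Bouhmadi-López and Ibarra-Uriondo [8] introduced ladder, smooth-step and error-function profiles. For the last two, they found that the sudden singularity gives way to a $w$-singularity [9]. The pole of the equation of state (EoS) parameter at a zero of the density is in fact generic [10], and the linear perturbation equations can be made regular across it [5]. Smooth switches have also been realised in the VCDM theory of gravity [11], with phantom fields [12] and with cuscuton fields [13].

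These studies concern homogeneous backgrounds, linear perturbations or test particles. They do not tell us whether an inhomogeneous universe can be evolved through the switch. Nor do they tell us whether the outcome depends on how the switch is smoothed. The difficulty is that the curvature diverges as the transition narrows, so estimates that rely on curvature bounds are lost in the limit of interest.

Here we settle both questions for DE whose density is uniform on the surfaces orthogonal to its flow, as it is for a cuscuton [14]. Its stress tensor is conserved and its pressure is inhomogeneous. Matter consists of perfect fluids with positive sound speeds, which may be arbitrarily small. The central observation is that the evolution depends on the profile only through the factor $1/H$, which stays bounded at a jump.

We rely on established tools. Constant mean curvature (CMC) gauges are developed in Ref. [15], our use of the contracted Christoffel symbols follows Ref. [16], and the change of variable in Theorem 2 is adapted from differential equations driven by rough signals [17]. To our knowledge, the uniformity in the profile and the nonlinear abrupt limit are new.

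In Sec. II we formulate the switch without symmetry. In Sec. III we state the main theorems, compare the models and classify their singularities. Sec. IV contains our conclusions. Appendix A derives a symmetric hyperbolic system, Appendix B gives the estimates, and Appendix C proves the two main theorems.

## II. Beyond the homogeneous sign switch

### A. Background profiles

We set $8\pi G=1$ and $x=-\ln(1+z)$, and work on a compact interval $I=[x_0,x_1]$. Matter consists of finitely many separately conserved fluids with $p_A=w_A\rho_A$ and $\rho_A>0$. Given a DE density $\Lambda(x)$, the flat background is described by

$$
\bar\rho(x)=\sum_A\rho_{A,0}\,e^{-3(1+w_A)x},\qquad 3H^2=\bar\rho+\Lambda,\qquad t(x)=\int_{x_0}^{x}h\,dx,\qquad h=\frac1H. \tag{1}
$$

A prime denotes $d/dx$ and a dot denotes $d/dt$. We call a profile *admissible* if it is measurable and $H_{\min}\le H\le H_{\max}$, for fixed positive bounds. Neither continuity nor monotonicity is required.

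The four models of Ref. [8] are of this kind:

- (A) the abrupt model, $\Lambda=\Lambda_0\,{\rm sgn}(x-x_\dagger)$;
- (B) ladders, for which $\Lambda$ is piecewise constant;
- (C) the smooth step SSCDM, a $C^4$ polynomial interpolation between $-\Lambda_0$ and $\Lambda_0$;
- (D) the error-function model ECDM, $\Lambda=\Lambda_0\,{\rm Erf}[\eta(x-x_\dagger)]$.

### B. Abrupt switch without symmetry

For a spacelike hypersurface with future unit normal $n$, let $g_{ij}$ be the induced metric, with connection $D$, Laplacian $\Delta$, Ricci tensor $R_{ij}$ and scalar curvature $R$. We split the extrinsic curvature as $k_{ij}=\sigma_{ij}+\tfrac13Kg_{ij}$, with $\sigma$ trace-free and $K>0$ for expansion. The matter energy density, momentum density and stress measured by $n$ are $E$, $J_i$ and $S_{ij}$, and $S=g^{ij}S_{ij}$. The constraints are

$$
R+\tfrac23K^2-|\sigma|^2=2(E+\Lambda),\qquad D^j\sigma_{ij}-\tfrac23D_iK=-J_i. \tag{2}
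$$

In model (A) the singular part of the stress tensor is an isotropic pressure. Keeping this property restricts the geometry of the switching surface. Below, $[\,\cdot\,]$ denotes a jump.

**Proposition 1.** *Let a connected spacelike hypersurface separate two solutions with cosmological constants $\Lambda_-\neq\Lambda_+$, each smooth up to the hypersurface. Suppose that $g_{ij}$, $E$ and $J_i$ are continuous and that the surface stress is isotropic, possibly with a position-dependent pressure. Then $[\sigma]=0$, both $K_-$ and $K_+$ are constant, and $[K^2]=3[\Lambda]$.*

*Proof.* By the Israel conditions [18], the surface stress is proportional to $[k_{ij}]-[K]g_{ij}$. It is isotropic exactly when $[\sigma]=0$. The second constraint then shows that $b=[K]$ is constant. The first gives $b(2K_-+b)=3[\Lambda]$. Hence $b\ne0$, and $K_-$ and $K_+$ are constant. ∎

A switch at fixed matter density or fixed proper time is therefore inconsistent with these hypotheses, unless that surface happens to be CMC. Matching conditions for linear perturbations are treated in Ref. [19]. A related use of the constraints, comparing VCDM with general relativity, appears in Ref. [20].

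### C. General profiles without symmetry

We take the spatial slices to be three-tori with coordinates $y^i$, and write

$$
ds^2=\mathbf g_{\mu\nu}dX^\mu dX^\nu=-N^2dt^2+g_{ij}dy^idy^j,\qquad T^{\rm d}_{\mu\nu}=(\Lambda+p_{\rm d})n_\mu n_\nu+p_{\rm d}\,\mathbf g_{\mu\nu}, \tag{3}
$$

with $\Lambda$ constant on each slice. For differentiable $\Lambda$, conservation of $T^{\rm d}$ reads

$$
\dot\Lambda+NK(\Lambda+p_{\rm d})=0,\qquad D_i[N(\Lambda+p_{\rm d})]=0.
$$

The slices are thus CMC wherever $\dot\Lambda\neq0$, in agreement with Proposition 1. Where $\Lambda$ is constant, CMC slicing is a choice of gauge.

We define the inhomogeneous model by requiring that the slice labelled $x$ has DE density $\Lambda(x)$ and mean curvature $K=3H(x)$, with $H$ and $t$ given by Eq. (1). This is the structure of cuscuton gravity, where both quantities are functions of the field [14], and of the corresponding VCDM solutions [20]. Conservation gives

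$$
N(\Lambda+p_{\rm d})=-\tfrac13\Lambda'=\tfrac13\bar\rho'-2\dot H. \tag{4}
$$

The last expression defines $p_{\rm d}$ as a distribution for any admissible profile.

Since $3H^2-\Lambda=\bar\rho$, the constraints become

$$
R-|\sigma|^2+2\bar\rho=2E,\qquad D^j\sigma_{ij}=-J_i. \tag{5}
$$

They do not contain the profile. They also have many solutions: one may take any metric with $R>-2\bar\rho$, with $\sigma=0$ and matter at rest with total density $\bar\rho+R/2$.

The trace of the evolution equation for $k_{ij}$ is

$$
3\dot H=\Delta N-N\left[|\sigma|^2+3H^2+\tfrac12(E+S+\Lambda+3p_{\rm d})\right].
$$

By Eq. (4), $\tfrac12N(\Lambda+3p_{\rm d})=-N\Lambda+\tfrac12\bar\rho'-3\dot H$. The terms in $\dot H$ cancel, leaving

$$
(-\Delta+V)N=-\tfrac12\bar\rho',\qquad V=\bar\rho+|\sigma|^2+\tfrac12(E+S)>0. \tag{6}
$$

DE has no trace-free stress in this frame. Using $\partial_x=h\,\partial_t$, the remaining Einstein equations are

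$$
\begin{aligned}
\partial_xg_{ij}&=2Ng_{ij}+2hN\sigma_{ij},\\
\partial_x\sigma_{ij}&=-N\sigma_{ij}+h\left\{2N\sigma_{ik}\sigma^k{}_j+\left(D_iD_jN-NR_{ij}+NS_{ij}\right)^{\rm TF}\right\},
\end{aligned} \tag{7}
$$

where TF denotes the trace-free part.

Equations (5)–(7), together with the Euler equations, are equivalent to the full Einstein–Euler system with source (3). No derivative of $\Lambda$ appears in them. The flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe is the solution with $g_{ij}=e^{2x}\delta_{ij}$, $\sigma=0$ and $N=1$.

## III. Nonlinear analysis

Unless stated otherwise, $0<w_A<1$. Let $u_{Ai}$ be the spatial components of the fluid four-velocities. We collect the unknowns in

$$
U=(g_{ij},\,Q_{aij},\,\sigma_{ij},\,\Gamma_j,\,\zeta_A,\,u_{Ai}),
$$

where

$$
Q_{aij}=\tfrac12\partial_ag_{ij},\qquad \Gamma_j=g^{ab}(2Q_{abj}-Q_{jab}),\qquad \zeta_A=\frac{w_A}{1+w_A}\ln\rho_A .
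$$

The norm of the Sobolev space $\mathcal H^s(\mathbb T^3)$ is written $\|\cdot\|_s$, with $s\ge3$ an integer. *Data* are smooth fields satisfying Eq. (5) at $x_0$. All constants may depend on $I$, $\bar\rho$ and the $w_A$, which are fixed.

By a *solution* we mean a family $U(x)$ that is Lipschitz in $x$ with values in every $\mathcal H^s$, satisfies Eqs. (5) and (6), and satisfies Eq. (7) and the Euler equations for almost every $x$. The metric (3) is then Lipschitz, so its curvature is a well-defined distribution [21]. The only unbounded term in the curvature is linear in $\dot H$, and the Einstein equations hold in the sense of distributions with the pressure (4).

Appendix A shows that every solution obeys

$$
\partial_xU=F_0(x,U)+h(x)\,F_1(x,U), \tag{8}
$$

where the operators $F_0$ and $F_1$ are independent of the profile.

### A. Crossing the transition

**Theorem 1.** *For any data there is an $\ell>0$, depending only on $\|U(x_0)\|_3$, $\sup|g^{-1}(x_0)|$ and $H_{\min}$, such that every admissible profile has a unique solution on $[x_0,x_0+\ell]$. On this interval, $\|U\|_s$ and $\|\partial_xU\|_s$ are bounded for each $s$, independently of the profile. The solution continues in $I$ as long as $g^{-1}$ and the spatial $C^1$ norm of $U$ remain bounded.*

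The data need not be small. Any transition that takes place within this interval is crossed, whatever its shape, steepness or number of jumps. The continuation criterion contains no derivative of $\Lambda$, so a divergence of the DE pressure does not by itself end the evolution. The proof, in Appendix C, obtains a general profile as a limit of ladders.

### B. Dependence on the profile

For two admissible profiles $\Lambda$ and $\tilde\Lambda$, let

$$
\tau(x)=t(x)-\tilde t(x)
$$

be the difference between their background ages, counted from $x_0$.

**Theorem 2.** *Let $\tilde U$ be a solution on $I$ with profile $\tilde\Lambda$. There are constants $\varepsilon,C>0$, depending only on $s$, $H_{\min}$ and a bound for $\|\tilde U\|_{s+2}$ and $|\tilde g^{-1}|$ on $I$, with the following property. If a profile $\Lambda$ and data $U(x_0)$ satisfy*

$$
d+\sup_I|\tau|\le\varepsilon,\qquad d=\|U(x_0)-\tilde U(x_0)\|_s,
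$$

*then the solution $U$ exists on all of $I$, and*

$$
\big\|U(x)-\tilde U(x)-\tau(x)F_1(x,\tilde U(x))\big\|_s\le C\Big(d+\int_{x_0}^x|\tau|\,dx\Big). \tag{9}
$$

*In particular, $\sup_I\|U-\tilde U\|_s\le C(d+\sup_I|\tau|)$. If $d=0$ and $\tilde\sigma$ does not vanish identically on any slice, there is also a $c>0$, independent of $\Lambda$, such that*

$$
c\,\sup_I|\tau|\le\sup_I\|U-\tilde U\|_s\le C\,\sup_I|\tau|. \tag{10}
$$

The age–redshift relation is thus the correct measure of how far apart two models are, and Eq. (10) shows that the rate cannot be improved. This complements the cosmographic analysis of Ref. [8]. The deceleration, jerk, snap and lerk parameters involve derivatives of $\Lambda$, and can differ without bound between models whose inhomogeneous evolutions are arbitrarily close.

### C. Comparing the models

Since $\partial h/\partial\Lambda=-h^3/6$, we have

$$
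\sup_I|\tau|\le\frac{1}{6H_{\min}^3}\int_I|\Lambda-\tilde\Lambda|\,dx. \tag{11}
$$

Suppose that model (A) has a solution on $I$ for given data. Then every admissible smoothing that converges to it in $L^1$ eventually has a solution on $I$, and all these solutions have the same limit. For ECDM the integral in Eq. (11) is at most $2\Lambda_0/(\sqrt\pi\,\eta)$, so the error is $O(1/\eta)$. A suitable choice of the switching time gains a further order for transitions of finite width.

**Corollary 1.** *Suppose that model (A), switching at an interior point $x_*$, has a solution on $I$. Let $|\Lambda|\le\Lambda_0$, with $\Lambda=-\Lambda_0$ for $x<x_*-\delta$ and $\Lambda=\Lambda_0$ for $x>x_*+\delta$. For small $\delta$ there is an $x_\dagger\in[x_*-\delta,x_*+\delta]$ such that the solution $U_\dagger$ of model (A) switching at $x_\dagger$, with the same data, satisfies*

$$
\|U-U_\dagger\|_s\le C\delta\quad\text{on }I,\qquad \|U-U_\dagger\|_s\le C\delta^2\quad\text{for }x\ge x_*+\delta.
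$$

*The constant $C$ is independent of $\delta$ and of the shape of the transition.*

*Proof.* For small $\delta$, all these profiles are admissible with slightly wider bounds on $H$. By Theorem 2 and Eq. (11), applied with $s+2$ in place of $s$, their solutions exist on $I$ and are uniformly bounded in $\mathcal H^{s+2}$, with $g^{-1}$ uniformly bounded.

The function $h$ lies between its values for $\Lambda_0$ and $-\Lambda_0$. By the intermediate value theorem, some $x_\dagger$ gives the abrupt model the same age as $\Lambda$ at $x_*+\delta$. Then $\tau$ vanishes outside $[x_*-\delta,x_*+\delta]$ and is $O(\delta)$ inside, so $\int|\tau|\,dx=O(\delta^2)$. Apply Eq. (9) with $\tilde U=U_\dagger$. ∎

This covers SSCDM and every ladder with the same plateaux. Close to FLRW, transitions of any duration are covered as well.

**Corollary 2.** *There is an $\varepsilon>0$ such that data within $\varepsilon$ of FLRW in $\mathcal H^s$ have a solution on $I$ for every admissible profile, and this solution stays within $C\varepsilon$ of FLRW. Suppose in addition that there is one fluid, with $0<w<1/3$, and that $\Lambda$ equals a fixed $\Lambda_0>0$ near and after $x_1$. Then, for a smaller $\varepsilon$ still independent of the profile, the spacetime extends to one that is future causally geodesically complete.*

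*Proof.* As a function of $x$, the FLRW state is the same for every profile. Theorem 2 with $\tilde\Lambda=\Lambda$ gives the first claim.

For the second we use Speck's theorem [22]. For the Einstein–Euler system on $\mathbb T^3$ with constant $\Lambda_0>0$ and $0<w<1/3$, data sufficiently close to flat FLRW data have a future causally geodesically complete maximal development. Closeness is measured in $\mathcal H^{s+1}$ for the metric and in $\mathcal H^s$ for the other fields. The first claim supplies such data at $x_1$. Causal geodesics reach that slice by Theorem 3(iv) below. ∎

### D. DE singularities

**Theorem 3.** *Every solution on a compact interval has the following properties.*

1. *(i) The Weyl tensor is bounded in terms of $\|U\|_3$, $\sup|g^{-1}|$ and $H_{\max}$. At a jump of $\Lambda$, its magnetic part is continuous and its electric part jumps by $[H]\sigma_{ij}$.*
2. *(ii) The Riemann tensor is bounded if and only if $\Lambda$ agrees almost everywhere with a Lipschitz function.*
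3. *(iii) Wherever $\Lambda$ is $C^m$, with $1\le m\le\infty$, the metric is $C^{m+1}$. This includes the zeros of $\Lambda$.*
4. *(iv) Every causal geodesic crosses the interval uniquely, with finite and non-zero energy.*

*Proof.* (i) The Gauss–Codazzi and Einstein equations give the electric and magnetic parts relative to $n$:

$$
\mathcal E_{ij}=\left(R_{ij}-\sigma_{ik}\sigma^k{}_j-\tfrac12S_{ij}\right)^{\rm TF}+H\sigma_{ij},\qquad \mathcal B_{ij}=\pm\,\epsilon_{ab(i}D^a\sigma^b{}_{j)}.
$$

The sign of $\mathcal B$ depends on the orientation. Apart from $H$, these involve only $U$ and its first spatial derivatives, which are continuous and bounded because $\mathcal H^3\subset C^1$.

(ii) The trace of the Einstein equations and Eq. (4) give the spacetime scalar curvature

$$
\mathcal R=E-S+4\Lambda+\frac{6\dot H-\bar\rho'}{N}. \tag{12}
$$

The lapse is Lipschitz and bounded above and below by positive constants (Lemma 1). Hence $\mathcal R$ is bounded exactly when $\dot H$ is. Since $x\mapsto t$ is bi-Lipschitz, this holds exactly when $\Lambda$ is Lipschitz. In that case $p_{\rm d}$ is bounded, and so is the Ricci tensor. Part (i) bounds the rest of the curvature.

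(iii) The equation $\dot x=H(x)$ shows that $x(t)$ is $C^{m+1}$. By Eq. (8), $\partial_tU=HF_0+F_1$, where $F_0$ and $F_1$ are smooth maps from $I\times\mathcal H^{s+1}$ to $\mathcal H^s$. Induction shows that $U$ is $C^{m+1}$ in $t$ with values in every $\mathcal H^s$. By Lemma 1, so is $N$.

(iv) For mass $m_0\ge0$ and momentum $p_i$, let $\omega=(m_0^2+g^{ij}p_ip_j)^{1/2}$. The geodesic equations are

$$
\dot y^i=Ng^{ij}p_j/\omega,\qquad \dot p_i=-\partial_i(N\omega).
$$

Their right-hand sides are continuous in $t$ and smooth in $(y,p)$ for $\omega>0$. Moreover $|\dot p|\le C\omega$, so $\omega$ can neither diverge nor vanish in finite time. The Picard–Lindelöf theorem completes the proof. ∎

The same formulae apply to the explicit FLRW solution with dust, which is the setting of Ref. [8]. They sharpen its conclusion in two directions.

First, continuity is not enough to remove the sudden singularity. If $\Lambda\propto{\rm sgn}(x-x_\dagger)|x-x_\dagger|^{1/2}$ near $x_\dagger$, then $H$ and all densities are continuous, but $p_{\rm d}\to-\infty$.

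Second, the pole of $w_{\rm d}=-1-\Lambda'/(3N\Lambda)$ has no geometric counterpart for smooth profiles, even in the nonlinear regime. Every ECDM spacetime is $C^\infty$. Every SSCDM spacetime is at least $C^5$, and is $C^\infty$ around the sign change.

Smoothing only spreads the singular pressure over time. Along a normal observer, whose proper time element is $N\,dt$, Eq. (4) gives

$$
\int_{t_i}^{t_f}(\Lambda+p_{\rm d})\,N\,dt=-2\,[H(t_f)-H(t_i)]+\tfrac13\int_{t_i}^{t_f}\bar\rho'\,dt .
$$

This impulse is the same in voids and in dense regions, and tends to $-2[H]$ as the transition narrows. By Eq. (12), the curvature in Corollary 1 grows at least as $1/\delta$, while the solutions themselves converge.

## IV. Conclusions

We have extended the singularity analysis of sign-switching DE from particular profiles on an FLRW background to all admissible profiles in spacetimes without symmetry. An abrupt switch selects a CMC surface. On a CMC foliation, the derivative of the DE density cancels from the equations that determine the evolution. Abrupt, ladder and smooth models then belong to one well-posed family, with a common lifespan and an optimal dependence on the age–redshift relation.

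The abrupt $\Lambda_{\rm s}$CDM model is the limit of all its admissible smoothings within this family. With a matched age, it reproduces the later evolution to second order in the width. Its singularity lies in the Ricci tensor, while the Weyl tensor acquires only a finite jump proportional to the shear.

The results have three limitations. They concern the DE stress tensor (3), and not a propagating fluid such as the one used in Ref. [5], which is a different completion of the same background. Theorems 1 and 2 require positive sound speeds, and their constants are not uniform as $w_A\to0$; exactly pressureless inhomogeneous matter needs different estimates. Finally, future completeness is established only for one fluid and for profiles that become constant, which excludes the infinite tail of ECDM.

## Appendix A: Symmetric hyperbolic form

We write $\simeq$ for equality up to terms $L_1+HL_0$, where $L_0$ and $L_1$ are smooth, profile-independent functions of $(x,U,N,\partial N,\partial^2N)$. Here $\partial$ denotes spatial derivatives.

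### 1. Gravitational variables

In coordinates,

$$
R_{ij}\simeq-g^{ab}\partial_aQ_{bij}+\partial_{(i}\Gamma_{j)} .
$$

The first constraint in Eq. (5) gives $R\simeq0$. The second gives $g^{ab}\partial_a\sigma_{bj}\simeq0$, and differentiating $g^{ab}\sigma_{ab}=0$ gives $g^{ab}\partial_j\sigma_{ab}\simeq0$. Therefore

$$
\partial_t\Gamma_j\simeq N\left(2g^{ab}\partial_a\sigma_{bj}-g^{ab}\partial_j\sigma_{ab}\right)\simeq0 .
$$

We may add any multiple of the momentum constraint to this equation. With Eq. (7), we obtain

$$
\begin{aligned}
\partial_tg_{ij}&\simeq0, &\qquad \partial_t\sigma_{ij}&\simeq Ng^{ab}\partial_aQ_{bij}-N\partial_{(i}\Gamma_{j)},\\
\partial_tQ_{aij}&\simeq N\partial_a\sigma_{ij}, &\qquad \partial_t\Gamma_j&\simeq-Ng^{ab}\partial_a\sigma_{bj}.
\end{aligned} \tag{A1}
$$

Use $g$ to define the inner products of $Q$, $\sigma$ and $\Gamma$. For a covector $\xi$, the spatial symbol of Eq. (A1) defines the bilinear form

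$$
N\xi_a\left(Q^{aij}\hat\sigma_{ij}+\sigma^{ij}\hat Q^a{}_{ij}-\sigma^{aj}\hat\Gamma_j-\Gamma_j\hat\sigma^{aj}\right).
$$

It is symmetric under the exchange of hatted and unhatted fields.

### 2. Fluid variables

For each fluid, set $\gamma=(1+u_iu^i)^{1/2}$, $v^i=u^i/\gamma$ and $\mathcal D=\gamma\partial_t+Nu^a\partial_a$. The Euler equations are

$$
\begin{aligned}
w^{-1}\mathcal D\zeta+v^i\partial_tu_i+ND_au^a&=Nk^{ij}u_iu_j/\gamma-3NH\gamma-u^a\partial_aN,\\
\gamma\partial_tu_i+Nu^aD_au_i+N\partial_i\zeta+u_i\mathcal D\zeta&=-\gamma^2\partial_iN .
\end{aligned}
$$

Contract the second with $\Pi^{ij}=g^{ij}-v^iv^j$, and use $\Pi^{ij}u_i=v^j/\gamma$. Since $k=\sigma+Hg$, this gives

$$
\begin{aligned}
w^{-1}\mathcal D\zeta+v^i\partial_tu_i+Ng^{ai}\partial_au_i&\simeq0,\\
\Pi^{ij}\mathcal Du_i+v^j\partial_t\zeta+Ng^{aj}\partial_a\zeta&\simeq0 .
\end{aligned} \tag{A2}
$$

This system is symmetric. The coefficient of $\partial_t$ is positive definite, because $\Pi^{ij}\ge g^{ij}/\gamma^2$ and $1/w>|v|^2$.

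### 3. The coupled system

Multiplying Eqs. (A1) and (A2) by $h$ gives

$$
B(U)\,\partial_xU+hNB^a(U)\,\partial_aU=G_0+hG_1. \tag{A3}
$$

The matrices $B$ and $B^a$ are smooth and symmetric, and $B$ is positive definite. The sources $G_0$ and $G_1$ are smooth functions of $(x,U,N,\partial N,\partial^2N)$. Equation (6) becomes

$$
\mathcal LN\equiv-g^{ab}\partial_a\partial_bN+g^{ab}\Gamma_a\partial_bN+VN=-\tfrac12\bar\rho'. \tag{A4}
$$

We regard Eqs. (A3) and (A4) as defined for any $U$ with $g$ positive definite, whether or not the constraints hold. Solving Eq. (A4) for $N$ gives Eq. (8), with

$$
F_0=B^{-1}G_0,\qquad F_1=B^{-1}(G_1-NB^a\partial_aU).
$$

## Appendix B: Estimates

Fields in this appendix take values in a fixed compact convex set $\mathcal K$ on which $g$ is positive definite. We use the standard elliptic estimates and the Moser inequalities [23]. For $|\alpha|\le s$ and smooth $\Phi$, the latter read

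$$
\begin{aligned}
\|\partial^\alpha(f_1f_2)-f_1\partial^\alpha f_2\|_0&\le C\left(\|\partial f_1\|_{L^\infty}\|f_2\|_{s-1}+\|f_1\|_s\|f_2\|_{L^\infty}\right),\\
\|\Phi(f)\|_s&\le C(\|f\|_{L^\infty})\,(1+\|f\|_s).
\end{aligned} \tag{B1}
$$

**Lemma 1.** *If $\|U\|_{C^1}\le M$, then Eq. (A4) has a unique solution, and*

$$
N\ge c>0,\qquad \|N\|_{C^2}\le C,\qquad \|N\|_{s+2}\le C_s(1+\|U\|_s),
$$

*with constants depending on $\mathcal K$ and $M$. The map $(x,U)\mapsto N$ is smooth from $I\times\mathcal H^s$ to $\mathcal H^{s+2}$, and Lipschitz on sets bounded in $\mathcal H^s$.*

*Proof.* We have $V\ge\min_I\bar\rho>0$. The maximum principle and the Fredholm alternative give existence and uniqueness. They also place $N$ between the minimum and maximum of $-\bar\rho'/(2V)>0$. The Schauder estimate then bounds $\|N\|_{C^2}$.

Apply $\partial^\alpha$ to Eq. (A4). The estimate $\|f\|_2\le C(\|\mathcal Lf\|_0+\|f\|_0)$ and Eq. (B1) give

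$$
\|N\|_{s+2}\le C\left(\|N\|_{s+1}+1+\|U\|_s\right).
$$

Interpolation absorbs the first term on the right.

The same argument shows that $\mathcal L:\mathcal H^{s+2}\to\mathcal H^s$ has an inverse whose norm is bounded in terms of $\|U\|_s$. As $\mathcal H^s$ is an algebra, $\mathcal L$ depends smoothly on $(x,U)$, with bounded derivatives on bounded sets. The same is therefore true of $N=-\tfrac12\mathcal L^{-1}\bar\rho'$. ∎

Consequently $F_0$ and $F_1$ are smooth from $I\times\mathcal H^{s+1}$ to $\mathcal H^s$, and Lipschitz on bounded sets. We rewrite Eq. (A3) as

$$
\partial_xU+hP^a(U)\partial_aU=G(U),\qquad P^a=NB^{-1}B^a,\qquad G=B^{-1}(G_0+hG_1).
$$

For a solution $U$ and any field $Z$, define

$$
\mathsf E_s[Z]=\sum_{|\alpha|\le s}\int\langle\partial^\alpha Z,B(U)\partial^\alpha Z\rangle\,d^3y ,
$$

which is equivalent to $\|Z\|_s^2$.

Suppose that $\|U\|_{C^1}\le M$. The equation and Lemma 1 bound $\|\partial_xU\|_{L^\infty}$, and hence $\partial_xB$. If $\partial_xZ+hP^a(U)\partial_aZ=f$, then symmetry and an integration by parts give

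$$
\begin{aligned}
\frac{d\mathsf E_s[Z]}{dx}=\sum_{|\alpha|\le s}\int\Big\{&\big\langle\partial^\alpha Z,\big(\partial_xB+h\,\partial_a(NB^a)\big)\partial^\alpha Z\big\rangle\\
&+2\big\langle\partial^\alpha Z,B\big(\partial^\alpha f-h[\partial^\alpha,P^a]\partial_aZ\big)\big\rangle\Big\}\,d^3y .
\end{aligned}
$$

The factor $h$ is independent of $y$ and is never differentiated. Using only $h\le1/H_{\min}$ and Eq. (B1), we find

$$
\frac{d\mathsf E_s[Z]}{dx}\le C\|Z\|_s\Big(\|Z\|_s+(1+\|U\|_s)\|\partial Z\|_{L^\infty}+\|f\|_s\Big). \tag{B2}
$$

**Lemma 2.** *While a solution satisfies $\|U\|_{C^1}\le M$, we have $d\mathsf E_s[U]/dx\le C(1+\mathsf E_s[U])$, where $C$ depends only on $s$, $\mathcal K$, $M$ and $H_{\min}$.*

*Proof.* Take $Z=U$ and $f=G(U)$ in Eq. (B2). Lemma 1 and Eq. (B1) give $\|G\|_s\le C(1+\|U\|_s)$. ∎

**Lemma 3.** *Let $U$ be a solution, and let $\hat U$ satisfy $\partial_x\hat U=F_0(\hat U)+hF_1(\hat U)+r$ with the same $h$. If $\|U\|_s+\|\hat U\|_{s+1}\le M$, then*

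$$
\|U(x)-\hat U(x)\|_s\le C\Big(\|U(x_0)-\hat U(x_0)\|_s+\int_{x_0}^x\|r\|_s\,dx\Big),
$$

*where $C$ depends only on $s$, $\mathcal K$, $M$ and $H_{\min}$.*

*Proof.* The difference $Z=U-\hat U$ satisfies $\partial_xZ+hP^a(U)\partial_aZ=f$, with

$$
f=h\big[P^a(\hat U)-P^a(U)\big]\partial_a\hat U+G(U)-G(\hat U)-r .
$$

Lemma 1 and the algebra property give $\|f\|_s\le C\|Z\|_s+\|r\|_s$. Also $\|\partial Z\|_{L^\infty}\le C\|Z\|_s$. Apply Eq. (B2) and Grönwall's inequality. ∎

## Appendix C: Proofs of Theorems 1 and 2

### 1. Ladders

Suppose first that $\Lambda$ is piecewise constant. Take smooth fields satisfying Eq. (5) at some $x$, and let $H$ have its value just to the future of $x$. With $k=\sigma+Hg$, these fields satisfy the constraints of general relativity for the constant $\Lambda$ of that step. The local existence theorem for the Einstein–Euler equations with positive densities [24] provides a smooth development.

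Under a normal displacement $f$ of the initial slice, the mean curvature changes to first order by

$$
\left(\Delta-|k|^2-{\rm Ric}(n,n)\right)f=(\Delta-V)f.
$$

This operator is invertible because $V>0$. The implicit function theorem gives a smooth family of nearby slices with mean curvature $3H(x)$, as in Ref. [25]. Their lapse solves Eq. (6) and is positive, so they form a foliation. Transporting the coordinates along the normals gives a local solution.

Now choose $\mathcal K$ to contain a neighbourhood of the range of the data. Choose $M_3$ much larger than $1+\|U(x_0)\|_3$, relative to the constants in the equivalence of $\mathsf E_3$ and $\|\cdot\|_3^2$. While $U\in\mathcal K$ and $\|U\|_3\le M_3$, Lemma 2 controls the growth of $\mathsf E_3$, and $\|\partial_xU\|_{L^\infty}$ is bounded. Both conditions therefore hold strictly on an interval of length $\ell$ that depends only on the quantities listed in Theorem 1.

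On this interval Lemma 2 bounds every $\|U\|_s$, and Eq. (8) bounds every $\|\partial_xU\|_s$. At any endpoint of existence, or at the end of a step, $U$ thus has a smooth limit satisfying Eq. (5). That constraint is independent of $\Lambda$, so the construction restarts with the same $U$. Since $U$ is continuous across each jump, so are the energies. The solution reaches $x_0+\ell$, with bounds independent of the number and height of the steps.

### 2. General profiles

Let $\Lambda_n$ be the averages of $\Lambda$ over a partition into $n$ equal intervals. For large $n$ we have $H_{\min}/2\le H_n\le2H_{\max}$, and $h_n\to h$ in $L^1$. The corresponding ladder solutions $U_n$ exist on a common interval and are uniformly bounded in every $\mathcal H^s$.

The solution $U_m$ satisfies the equation for $U_n$ with residual $(h_m-h_n)F_1(U_m)$. Lemma 3 gives

$$
\sup_x\|U_n-U_m\|_s\le C_s\int|h_n-h_m|\,dx\longrightarrow0 .
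$$

The limit is Lipschitz in $x$ with values in every $\mathcal H^s$, and obeys the same bounds. The constraints, the lapse equation, the definitions of $Q$ and $\Gamma$, and the condition $g^{ij}\sigma_{ij}=0$ pass to the limit. So do Eq. (7) and the Euler equations in integrated form, because they are affine in $h$. The limit is therefore a solution.

Lemma 3 with $r=0$ gives uniqueness. Finally, if $g^{-1}$ and $\|U\|_{C^1}$ remain bounded, Lemma 2 bounds all Sobolev norms, and the solution restarts from its smooth limit. This proves Theorem 1. ∎

### 3. Comparison of two profiles

Set $Y(x)=F_1(x,\tilde U(x))$. By Lemma 1 and Eq. (8), $Y$ is bounded in $\mathcal H^{s+1}$ and $\partial_xY$ is bounded in $\mathcal H^s$. These bounds depend only on the quantities listed in Theorem 2.

Define $\hat U=\tilde U+\tau Y$. Since $\tau'=h-\tilde h$,

$$
\partial_x\hat U=F_0(\tilde U)+hF_1(\tilde U)+\tau\,\partial_xY .
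$$

Thus $\hat U$ solves the equation with coefficient $h$, up to the residual

$$
r=\tau\,\partial_xY+F_0(\tilde U)-F_0(\hat U)+h\big[F_1(\tilde U)-F_1(\hat U)\big].
$$

For small $\sup|\tau|$, the Lipschitz property of $F_0$ and $F_1$ gives $\|r\|_s\le C|\tau|$. Also $\hat U(x_0)=\tilde U(x_0)$.

Choose $\varepsilon_0$ so that all fields within $\varepsilon_0$ of $\tilde U(x)$ in $\mathcal H^s$ take values in one set $\mathcal K$. As long as $\|U-\tilde U\|_s\le\varepsilon_0$, Lemma 3 gives Eq. (9), and hence

$$
\|U-\tilde U\|_s\le C(d+\sup|\tau|).
$$

For small $\varepsilon$ the right-hand side is below $\varepsilon_0/2$. The assumed bound therefore persists, and the continuation criterion of Theorem 1 extends $U$ to all of $I$.

For the lower bound, Eq. (7) shows that the metric component of $Y$ is $2\tilde N\tilde\sigma$. Under the hypothesis on $\tilde\sigma$, continuity gives $\|Y(x)\|_s\ge c_0>0$ on $I$. With $d=0$, Eq. (9) implies

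$$
c_0|\tau(x)|\le\sup_I\|U-\tilde U\|_s+C\int_{x_0}^x|\tau|\,dx .
$$

Grönwall's inequality yields the first inequality in Eq. (10). This proves Theorem 2. ∎

## References

[1] A. G. Riess *et al.*, Astron. J. **116**, 1009 (1998); S. Perlmutter *et al.*, Astrophys. J. **517**, 565 (1999).

[2] Ö. Akarsu, J. D. Barrow, L. A. Escamilla and J. A. Vazquez, Phys. Rev. D **101**, 063528 (2020); Ö. Akarsu, S. Kumar, E. Özülker and J. A. Vazquez, Phys. Rev. D **104**, 123512 (2021).

[3] B. Ibarra-Uriondo and M. Bouhmadi-López, arXiv:2602.12347.

[4] M. Gökçen, Ö. Akarsu and E. Di Valentino, arXiv:2602.21169.

[5] M. Bouhmadi-López, H.-W. Chiang and B. Ibarra-Uriondo, arXiv:2607.05044.

[6] E. A. Paraskevas, A. Çam, L. Perivolaropoulos and Ö. Akarsu, arXiv:2402.05908.

[7] J. D. Barrow, Class. Quantum Grav. **21**, L79 (2004); S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D **71**, 063004 (2005).

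[8] M. Bouhmadi-López and B. Ibarra-Uriondo, *Cosmographic analysis of sign-switching dark energy*, arXiv:2506.12139.

[9] M. P. Dąbrowski and T. Denkiewicz, Phys. Rev. D **79**, 063521 (2009).

[10] E. Özülker, arXiv:2203.04167.

[11] Ö. Akarsu *et al.*, arXiv:2402.07716.

[12] Ö. Akarsu, L. Perivolaropoulos, A. E. Yükselci and A. Zhuk, arXiv:2606.11062; S. A. Adil *et al.*, arXiv:2609.09261.

[13] A. Smith, I. Andrei, M. Mylova and N. Afshordi, arXiv:2611.01228.

[14] N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D **75**, 083513 (2007).

[15] L. Andersson and V. Moncrief, Ann. Henri Poincaré **4**, 1 (2003); I. Rodnianski and J. Speck, Selecta Math. **24**, 4293 (2018).

[16] M. Shibata and T. Nakamura, Phys. Rev. D **52**, 5428 (1995); T. W. Baumgarte and S. L. Shapiro, Phys. Rev. D **59**, 024007 (1998).

[17] H. J. Sussmann, Ann. Probab. **6**, 19 (1978).

[18] W. Israel, Nuovo Cimento B **44**, 1 (1966).

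[19] N. Deruelle and V. F. Mukhanov, Phys. Rev. D **52**, 5549 (1995); E. J. Copeland and D. Wands, arXiv:hep-th/0609183.

[20] A. De Felice, K. Maeda, S. Mukohyama and M. C. Pookkillath, arXiv:2204.08294.

[21] R. Geroch and J. Traschen, Phys. Rev. D **36**, 1017 (1987).

[22] J. Speck, Selecta Math. **18**, 633 (2012), arXiv:1102.1501.

[23] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001); M. E. Taylor, *Partial Differential Equations III* (Springer, 2011), Chs. 13 and 16.

[24] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009), Ch. IX.

[25] J. E. Marsden and F. J. Tipler, Phys. Rep. **66**, 109 (1980).
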